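\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\nm}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Error distribution for L\'evy driven convolution equations]{Asymptotic error distribution for Volterra, heat and wave equations driven by a pure jump L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact rate and the limit law of the discretization error for stochastic convolution equations with a multiplicative L\'evy noise whose small jumps are of $\alpha$-stable type. Jacod solved this problem for stochastic differential equations. One theorem on perturbations of the kernel covers the Euler scheme for fractional Volterra equations, finite differences for the heat equation in any dimension, and the trigonometric scheme for the one-dimensional wave equation. In the first two cases the error has order $n^{-H}(\log n)^{1/\alpha}$, where $H\in(0,1)$ is the regularity index. For the heat equation, no method using the same noise increments has a better order. The limit solves a linear equation forced by new stable noises. For singular kernels it depends on the slope of the noise coefficient at infinity.
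\end{abstract}
\maketitle

\section{Introduction}
Let $\mathcal X$ be a compact metric space with a finite Borel measure, and let $S=[0,1]\times\mathcal X$. Its points are written $p=(t,x)$, $q=(s,y)$, $q'=(s',y')$, and $dq$ is the product measure. On $(\Omega,\mathcal F,\PP)$, let $N$ be a Poisson random measure on $S\times\R$ with intensity $dq\,\nu(dz)$, compensated version $\widetilde N$ and natural filtration $(\mathcal F_t)$. It defines the L\'evy noise
\[
L(dq)=\int_{|z|\le1}z\,\widetilde N(dq,dz)+\int_{|z|>1}z\,N(dq,dz).
\]
We study the equation
\begin{equation}\label{X}
X(p)=g(p)+\int G(p,q)b(X(q))\,dq+\int G(p,q)\sigma(X(q))\,L(dq),
\end{equation}
where $G(p,q)=0$ for $s\ge t$. If $\mathcal X$ is a point, this is a stochastic Volterra equation. If $G$ is a Green function, it is the mild form of a stochastic partial differential equation. Many numerical schemes are equations of the same form with other data:
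\begin{equation}\label{Xn}
X^n(p)=g_n(p)+\int G_n(p,q)b(X^n(q))\,dq+\int G_n(p,q)\sigma(X^n(q))\,L(dq).
\end{equation}
The problem is to find $a_n$ such that $(X^n-X)/a_n$ has a nonzero limit in law, and to identify this limit.

For differential equations, where $G=\1_{\{s<t\}}$, the answer is due to Jacod \cite{J}. When the small jumps are of $\alpha$-stable type, and the noise is symmetric if $\alpha\le1$, the Euler error has order $(\log n/n)^{1/\alpha}$ and its limit is driven by an independent stable process. H.~Wang \cite{W} treated pure jump semimartingales, Ben Alaya, Kebaier and Ng\^o \cite{BKN} the difference of two Euler schemes, and T.~Wang and Ye \cite{WY} McKean--Vlasov equations. All these solutions are semimartingales.

For nonconstant kernels and Gaussian noise, Fukasawa and Ugai \cite{FU} and Nualart and Saikia \cite{NS} found the error distribution for fractional Volterra equations. For the heat equation, Gy\"ongy \cite{G} obtained the rate of finite differences and Davie and Gaines \cite{DG} proved its optimality. With jumps, upper bounds on moments of approximation errors are available, see \cite{CCK,DHP}. To our knowledge, no counterpart of Jacod's theorem was known for Volterra equations or for equations with space-time L\'evy white noise.

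We prove such a theorem for a general class of kernels. If $\int|G_n-G|^\alpha dq$ has order $\delta_n$, the error has order $(\delta_n\log(1/\delta_n))^{1/\alpha}$. Two features have no analogue for differential equations. For singular kernels, the limit involves the slope of $\sigma$ at infinity as well as $\sigma'(X)$. For the wave equation, the intensity of the new noise is an integral along characteristics. We also prove a jump version of the Davie--Gaines lower bound.

The error is produced by pairs of jumps: a jump at $q$ creates a local error at $p$, and a jump at $p$ propagates it. Each order of magnitude of the first jump contributes equally. This explains the logarithm, as it does in \cite{J} and for the sample covariances of Davis and Resnick \cite{DR}. In \cite{J,BKN} both jumps lie in one time step, which leads to arrays of independent variables. Here distinct steps interact and $X$ need not be locally bounded. We instead prove a law of large numbers for the volume of each level set of the local error. As in \cite{J,BKN}, the new noise is then independent of $L$ because the two have asymptotically no common jumps.

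Section \ref{s2} gives the hypotheses and basic estimates, Section \ref{s3} the results, and Section \ref{s4} the error analysis. Appendix \ref{aA} proves two lemmas on the solution, and Appendix \ref{aB} checks the hypotheses for the three schemes.

\section{General setting and notation}\label{s2}
A \emph{kernel} is a Borel function $K$ on $S\times S$ that vanishes for $s\ge t$. We put
\[
[K]_a=\sup_p\int|K(p,q)|^a\,dq,\qquad D_n=G_n-G.
\]
The field $p\mapsto\int K(p,q)Y(q)L(dq)$ is abbreviated to $\int KY\,dL$, and predictable versions are always used. We write $v_\pm=\max(\pm v,0)$. Constants $C$ do not depend on $n$.

Fix $\alpha\in(0,2)$. The noise and the coefficients satisfy the following hypotheses.
\begin{itemize}
\item[\textbf{(H$_L$)}] As $u\downarrow0$, $u^\alpha\nu((u,\infty))\to c_+$ and $u^\alpha\nu((-\infty,-u))\to c_-$, with $c_++c_->0$. If $\alpha\le1$, then $\nu$ is symmetric and $b=0$.
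\item[\textbf{(H$_\sigma$)}] The functions $b,\sigma$ are $\mathcal C^1$ with bounded derivatives. For some $\lambda\in\R$,
\[
\sup_v|\sigma(v+h)-\sigma(v)-\lambda h|=o(|h|)\quad\text{as }|h|\to\infty.
\]
\end{itemize}

\begin{example}
Stable and tempered stable measures have the tails required in (H$_L$). The last condition of (H$_\sigma$) holds if $\sigma(v)-\lambda v$ is bounded, or if $\sigma'(v)\to\lambda$ as $|v|\to\infty$.
\end{example}

We make three hypotheses on the kernels.
\begin{itemize}
\item[\textbf{(K1)}] The function $g$ is continuous. For some $r\in(\alpha,2]$, the map $p\mapsto G(p,\cdot)$ is continuous into $L^r(S)$ and $[D_n]_r\to0$. There is a kernel $\Gamma\ge|G|^r$ with $[\Gamma]_1<\infty$ and
\[
\int\Gamma(p,q')\Gamma(q',q)e^{-\gamma(t-s')}dq'\le\varpi(\gamma)\Gamma(p,q),\qquad\lim_{\gamma\to\infty}\varpi(\gamma)=0.
\]
\item[\textbf{(K2)}] For some positive sequence $\delta_n\to0$,
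\[
\sup_p\int|D_n|^\alpha dq+\sup_q\int|D_n|^\alpha dp\le C\delta_n,
\]
and $\sup|g_n-g|=o(a_n)$, where
\[
\boxed{a_n=\big(\delta_n\log(1/\delta_n)\big)^{1/\alpha}.}
\]
The image $M_n$ of $\delta_n^{-1}|D_n|^\alpha dp\,dq$ under $(p,q)\mapsto(p,q,\operatorname{sgn}D_n(p,q))$ converges weakly to a measure $M$ on $S\times S\times\{\pm1\}$.
\item[\textbf{(K3)}] There is $\rho>-1$ such that $M_n((p,q)\notin\mathcal G_n^\epsilon)\to0$ for every $\epsilon>0$, where
\[
\mathcal G_n^\epsilon=\big\{\delta_n^{-\rho+\epsilon}\le|D_n|^\alpha\le\delta_n^{-\rho-\epsilon},\quad\Gamma^{\alpha/r}\le\delta_n^{-\rho_+-\epsilon}\big\}.
\]
\end{itemize}
Thus $\delta_n$ measures the total size of the kernel error, $M$ its location and $\rho$ its height.

The first two marginals of $M_n$ and $M$ have uniformly bounded densities. Hence $M=dp\,M_p(dq,de)$, where the measures $M_p$ have bounded masses. Approximation in $L^1$ by continuous functions also gives
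\begin{equation}\label{Mconv}
\int h_1(p)h_2(q,e)\,dM_n\to\int h_1(p)h_2(q,e)\,dM\quad\text{for bounded Borel }h_1,h_2.
\end{equation}

\subsection{Some estimates on the noise}
As usual for such equations (see \cite{C}), solutions are constructed by deleting the jumps with $|z|>k$, $k\ge1$. By Lemma \ref{lin} below, the truncated solutions agree until the first deleted jump. The event that no jump is deleted increases to an event of probability one, so this defines the solution. It also reduces our limit theorem to the truncated noise. That noise equals $\int_{|z|\le k}z\widetilde N(dq,dz)+\beta_k\,dq$, with $\beta_k=0$ if $\alpha\le1$. Replacing $b$ by $b+\beta_k\sigma$, we may assume in all lemmas and proofs:
\begin{itemize}
\item[\textbf{(A)}] $\nu$ has bounded support and $L(dq)=\int z\,\widetilde N(dq,dz)$.
\end{itemize}
Then, for $u>0$ and $a>\alpha$,
\begin{equation}\label{nu}
\nu(|z|>u)\le Cu^{-\alpha},\quad\int_{|z|\le u}|z|^a d\nu\le Cu^{a-\alpha},\quad\int_{|z|>u}|z|\,d\nu\le Cu^{1-\alpha}\ \text{ if }\alpha>1.
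\end{equation}
Moreover, uniformly for bounded $v$,
\begin{equation}\label{phi}
\lim_{u\downarrow0}u^\alpha\nu\{z:vz>u\}=\varphi(v):=c_+v_+^\alpha+c_-v_-^\alpha.
\end{equation}

Let $Y(q,z)$ be predictable, and odd in $z$ if $\alpha\le1$. For $a\in(\alpha,2]$,
\begin{equation}\label{mom}
\E\Big|\int Y\,d\widetilde N\Big|^a\le C\,\E\iint|Y|^a\,dq\,d\nu.
\end{equation}
For $a>1$ this follows from the Burkholder--Davis--Gundy inequality. For $a\le1$ the compensator vanishes, and it follows from subadditivity. When $\alpha>1$, H\"older's inequality gives the same kind of bound for $dq$-integrals.

We also use the classical weak type inequality
\begin{equation}\label{weak}
\PP\Big(\Big|\int Y\,dL\Big|>u\Big)\le Cu^{-\alpha}\,\E\int|Y|^\alpha dq.
\end{equation}
To see it, apply \eqref{mom} with $a=2$ to the part $|Yz|\le u$. For the other part, use \eqref{nu} to bound its first moment if $\alpha>1$, and its expected number of jumps if $\alpha\le1$.

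\subsection{Some estimates on the solution}
For a stopping time $\tau$, put
\[
\nm Y_{a,\tau}=\sup_p\E\big[|Y(p)|^a\1_{\{t\le\tau\}}\big],\qquad\nm Y_a=\nm Y_{a,\infty}.
\]
The next two lemmas are proved in Appendix \ref{aA}.

\begin{lemma}\label{lin}
\textup{(i)} Given $a\in(\alpha,r]$ and $C_1$, there are $\epsilon_0,C>0$ with the following property. Let $[K-G]_r\le\epsilon_0$, and let predictable fields satisfy
\[
Y=Y_0+\int KY_1\,dq+\int KY_2\,dL,\qquad|Y_1|+|Y_2|\le C_1|Y|,
\]
with $Y_1=0$ if $\alpha\le1$. If $\nm Y_{a,\tau}<\infty$, then $\nm Y_{a,\tau}\le C\nm{Y_0}_{a,\tau}$.

\textup{(ii)} Equation \eqref{X}, and \eqref{Xn} for large $n$, have unique predictable solutions with $\nm{\,\cdot\,}_r<\infty$. The map $p\mapsto X(p)$ is uniformly continuous into $L^r(\Omega)$, and $\nm{X^n-X}_r\to0$.
\end{lemma}

A superscript $+$ means that a functional of $N$ is evaluated after adding an atom at $(q,z)$. Mecke's formula \cite[Theorem 4.1]{LP} states that
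\[
\E\int Y(q,z)\,N(dq,dz)=\iint\E\,Y^+(q,z)\,dq\,\nu(dz)
\]
for every nonnegative measurable function $Y$ of $(N,q,z)$.

\begin{lemma}\label{add}
For every $p$ and almost every $(q,z)$,
\[
\E|X^+(p)-X(p)|^r\le C|z|^r\Gamma(p,q).
\]
Moreover, if $[K]_r<\infty$, then
\[
\Big(\int K\sigma(X)\,dL\Big)^+(p)=K(p,q)\sigma(X(q))z+\Big(\int K\sigma(X^+)\,dL\Big)(p).
\]
\end{lemma}

\section{Main results}\label{s3}
Hypotheses (H$_L$) and (H$_\sigma$) are in force throughout. On an extension of $\Omega$, let $L_+$ and $L_-$ be independent copies of an $\alpha$-stable white noise on $S$, independent of $\mathcal F$. Their common L\'evy measure has right and left tails $c_+u^{-\alpha}$ and $c_-u^{-\alpha}$. They are centered if $\alpha>1$ and symmetric if $\alpha\le1$. Given nonnegative predictable fields $A_\pm$, consider
\begin{equation}\label{U}
U=\int Gb'(X)U\,dq+\int G\sigma'(X)U\,dL+\int G\,dZ,\qquad dZ=A_+^{1/\alpha}dL_+-A_-^{1/\alpha}dL_-.
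\end{equation}
For the fields below, $\nm{A_\pm^{1/\alpha}}_r<\infty$ under (A), so \eqref{U} is solved in the same way as \eqref{X}.

We write $Y_n\Rightarrow U$ if, for all $\beta\in(0,\alpha)$ and $p_1,\dots,p_j\in S$, the vector $(Y_n,Y_n(p_1),\dots,Y_n(p_j))$ converges stably in law to $(U,U(p_1),\dots,U(p_j))$ in $L^\beta(S)\times\R^j$. Stable convergence means convergence in law jointly with every $\mathcal F$-measurable variable.

\begin{theorem}\label{main}
Under \textup{(K1)--(K3)}, $(X^n-X)/a_n\Rightarrow U$, where $U$ solves \eqref{U} with
\begin{equation}\label{A}
A_\pm(p)=\int\Big[(1-\rho_-)\,\varphi\big(\pm e\,\sigma'(X(p))\sigma(X(q))\big)+\rho_+\,\varphi\big(\pm e\,\lambda\sigma(X(q))\big)\Big]M_p(dq,de).
\end{equation}
Almost surely on $\{\iint|G(p,q)|^\alpha(A_++A_-)(q)\,dp\,dq>0\}$, the limit is a nonzero element of $L^\beta(S)$.
\end{theorem}

The proof occupies Sections \ref{s41}--\ref{s43}. We now apply the theorem to three equations.

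\subsection{Fractional Volterra equations}
Let $\mathcal X$ be a point of mass one, $g=x_0$ and $G(t,s)=\mathsf k(t-s)$, where $\mathsf k(t)=t^{H-1/\alpha}\1_{\{t>0\}}$. The Euler scheme, extended as a step function, is
\[
X^n(\tfrac kn)=x_0+\sum_{j<k}\mathsf k(\tfrac{k-j}n)\Big[\tfrac1n b(X^n(\tfrac jn))+\sigma(X^n(\tfrac jn))\,L\big([\tfrac jn,\tfrac{j+1}n)\big)\Big].
\]
Put $\Delta(t,s)=\mathsf k(\lfloor t\rfloor-\lfloor s\rfloor)-\mathsf k(t-s)$ and $\Phi(v)=\int_0^1\int_\R\varphi(v\Delta(t,s))\,ds\,dt$.

\begin{theorem}\label{volt}
If $0<H<1$ or $H=1/\alpha$, then $n^H(\log n)^{-1/\alpha}(X^n-X)\Rightarrow U$, with
\[
A_\pm=(\alpha H\wedge1)\,\Phi\big(\pm\sigma\sigma'(X)\big)+(1-\alpha H)_+\,\Phi\big(\pm\lambda\sigma(X)\big).
\]
\end{theorem}

For $H=1/\alpha$ we have $\Phi(v)=\varphi(-v)/2$, which gives the rate and limit of \cite{J}. The term with $\lambda$ appears exactly when $\mathsf k$ is singular.

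\subsection{The heat equation}
On $\mathcal X=(\R/\Z)^d$, consider
\[
\partial_tX=\tfrac\vartheta2\nabla^2X+b(X)+\sigma(X)\dot L,\qquad X(0,\cdot)=X_0\in\mathcal C^3,\qquad0<\vartheta<1/d.
\]
The bound on $\vartheta$ is a stability condition for the mesh used below. Here $G$ is the periodization of the centered Gaussian density $\mathsf h_{t-s}(x-y)$ with covariance $\vartheta(t-s)I$.

On the cell $C_{k,i}=[k/n^2,(k+1)/n^2)\times(i+[0,1)^d)/n$, let $X^n=X^n_{k,i}$, where $X^n_{0,i}=X_0(i/n)$ and
\[
X^n_{k+1,i}=X^n_{k,i}+\frac\vartheta2\sum_{|l|=1}(X^n_{k,i+l}-X^n_{k,i})+n^{-2}b(X^n_{k,i})+n^d\sigma(X^n_{k,i})L(C_{k,i}).
\]
Let $P_m$ be the $m$-step law of the lazy walk on $\Z^d$ that moves to each neighbor with probability $\vartheta/2$, with $P_m=0$ for $m<0$. Now put
\[
\Delta(p,q)=P_{\lfloor t\rfloor-\lfloor s\rfloor-1}(\lfloor x\rfloor-\lfloor y\rfloor)-\mathsf h_{t-s}(x-y)\1_{\{s<t\}},\quad\Phi(v)=\int_{[0,1)^{1+d}}\int_{\R^{1+d}}\varphi(v\Delta)\,dq\,dp.
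\]

\begin{theorem}\label{heat}
Assume that $H:=(d+2)/\alpha-d$ lies in $(0,1)$.

\textup{(a)} We have $n^H(\log n)^{-1/\alpha}(X^n-X)\Rightarrow U$, with
\[
A_\pm=\alpha H\,\Phi\big(\pm\sigma\sigma'(X)\big)+\alpha d\,\Phi\big(\pm\lambda\sigma(X)\big).
\]

\textup{(b)} Suppose that $\sigma\sigma'(X_0)\not\equiv0$. Let $\widehat X^n$ be any $L^1(S)$-valued measurable function of the increments $L(C_{k,i})$. Then
\[
\lim_{c\downarrow0}\liminf_{n\to\infty}\PP\big(\|\widehat X^n-X\|_{L^1(S)}>c\,n^{-H}(\log n)^{1/\alpha}\big)\ge\tfrac12.
\]
\end{theorem}

\subsection{The wave equation}
On $\mathcal X=\R/2\Z$, the equation $\partial_t^2X=\partial_x^2X+b(X)+\sigma(X)\dot L$ has kernel $G=\frac12\1_{\{\operatorname{dist}(x,y)<t-s\}}$. Assume that the free solution $g$ is Lipschitz, and constant if $\alpha<1$. With $\eta_n(t)=\lfloor nt\rfloor/n$, the trigonometric time discretization (see \cite{CQ} for Gaussian noise) is \eqref{Xn} with
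\[
g_n(t,x)=g(\eta_n(t),x),\qquad G_n(p,q)=\tfrac12\1_{\{\operatorname{dist}(x,y)<\eta_n(t)-\eta_n(s)\}}.
\]

\begin{theorem}\label{wave}
We have $(n/\log n)^{1/\alpha}(X^n-X)\Rightarrow U$, with
\[
A_+(t,x)=A_-(t,x)=\frac{c_++c_-}{6\cdot2^\alpha}\,|\sigma'(X(t,x))|^\alpha\sum_{j=\pm1}\int_0^t\big|\sigma\big(X(s,x+j(t-s))\big)\big|^\alpha ds.
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{volt}, \ref{heat}\,(a) and \ref{wave}]
Appendix \ref{aB} verifies (K1)--(K3), computes $M$, and shows that $(\delta_n,\rho)$ is respectively
\[
\big(n^{-\alpha H},\tfrac1{\alpha H}-1\big),\qquad\big(n^{-\alpha H},\tfrac dH\big),\qquad\big(n^{-1},0\big).
\]
Apply Theorem \ref{main}. In the first two cases, replacing $\log(1/\delta_n)$ by $\log n$ in the normalization multiplies $A_\pm$ by $\alpha H$.
\end{proof}

\begin{remark}\label{sharp}
Suppose that $\sigma\sigma'(g(0,\cdot))\not\equiv0$. For $x$ in a nonempty open set, continuity in probability of $X$ gives $\PP((A_++A_-)(t,x)>0)\to1$ as $t\downarrow0$. Hence $A_++A_-$ is almost surely positive on a set of positive measure. So $U\ne0$ almost surely, and the three rates are exact.
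\end{remark}

\section{Error analysis}\label{s4}
We introduce the local error and its effect on the noise coefficient:
\[
\boxed{\xi_n=\int D_n\sigma(X)\,dL,\qquad F_n=\sigma(X+\xi_n)-\sigma(X),\qquad f_n=F_n/a_n.}
\]
Subtracting \eqref{X} from \eqref{Xn} shows that $U_n=(X^n-X-\xi_n)/a_n$ satisfies
\begin{equation}\label{Un}
U_n=\int G_nB_nU_n\,dq+\int G_n\Sigma_nU_n\,dL+\int G_nf_n\,dL+\mathcal R_n.
\end{equation}
Here $\Sigma_n=\int_0^1\sigma'(X+\xi_n+va_nU_n)\,dv$, the field $B_n$ is defined likewise from $b'$, and
\[
\mathcal R_n=a_n^{-1}\Big[g_n-g+\int D_nb(X)\,dq+\int G_n\big(b(X+\xi_n)-b(X)\big)dq\Big].
\]
The main term is $\int G_nf_n\,dL$, and $\mathcal R_n$ is a remainder.

By \eqref{mom} and \eqref{weak},
\begin{equation}\label{tail}
\sup_p\PP(|\xi_n(p)|^\alpha>v)\le C\min(\delta_n/v,\ v^{-r/\alpha}).
\end{equation}
Integrate this bound, splitting at $v=\delta_n$ and $v=\delta_n^{-\alpha/(r-\alpha)}$. We get
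\begin{equation}\label{xi}
\nm{\xi_n/a_n}_\alpha\le C,\qquad\nm{\xi_n/a_n}_\beta\to0\quad(0<\beta<\alpha).
\end{equation}
The same bounds hold for $f_n$. Thus $f_n$ tends to zero in measure. The next result shows that its $\alpha$-th power nevertheless carries mass in the limit.

\subsection{Asymptotic behavior of the local error}\label{s41}

\begin{proposition}\label{lln}
For every Borel set $B\subset S$, $\int_B(f_n)_\pm^\alpha\,dp\to\int_BA_\pm\,dp$ in $L^1(\Omega)$.
\end{proposition}

\begin{proof}
We treat the positive part. The negative part is handled in the same way with $-F_n$. Write $\delta=\delta_n$.

\emph{Step 1: level sets.} For $\theta\in\R$, put
\[
\ell=\delta^{(1-\theta)/\alpha},\qquad I_n(\theta)=\delta^{-\theta}\int_B\1_{\{F_n(p)>\ell\}}\,dp.
\]
The substitution $v=\delta^{1-\theta}$ in the layer cake formula gives
\[
\int_B(f_n)_+^\alpha\,dp=\int_\R I_n(\theta)\,d\theta.
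\]
Negative $\theta$ contribute at most $C/\log(1/\delta)$. For $\theta>0$, \eqref{tail} gives $\E I_n(\theta)\le C\min(1,\delta^{\theta(r/\alpha-1)-r/\alpha})$. Once $\delta\le1/2$, this is bounded by a fixed integrable function of $\theta$. By \eqref{A} and dominated convergence, it suffices to prove that, for $\theta>0$ with $\theta\notin\{1,1+\rho\}$,
\begin{equation}\label{goal}
I_n(\theta)\to\int\1_B(p)\,\varphi\big(e\,c(p)\sigma(X(q))\big)\,dM\quad\text{in }L^1(\Omega),
\end{equation}
where
\[
c(p)=\begin{cases}\sigma'(X(p)),&0<\theta<1-\rho_-,\\ \lambda,&1<\theta<1+\rho,\\0,&\theta>1+\rho.\end{cases}
\]
Fix such a $\theta$. Choose $\epsilon>0$ with $2\epsilon<\min(|\theta-1|,|\theta-1-\rho|,1+\rho)$, and write $\mathcal G_n=\mathcal G_n^\epsilon$.

\emph{Step 2: an exceedance comes from one jump.} Fix $u\in(0,1)$ and put
\[
J_p=\{(q,z):|D_n(p,q)z|>u\ell\},\qquad Q_n=\delta^{-\theta}\1_{J_p}(q,z)\,dp\,dq\,\nu(dz).
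\]
By \eqref{nu} and (K2), $\E N(J_p)\le Cu^{-\alpha}\delta^\theta$. For the same reason, the $(p,q)$-marginal of $Q_n$ is at most $Cu^{-\alpha}$ times that of $M_n$, and
\begin{equation}\label{tight}
Q_n(|D_nz|>R\ell)\le CR^{-\alpha}.
\end{equation}

On $\{N(J_p)=0\}$,
\[
\xi_n(p)=\int_{J_p^c}D_n\sigma(X)z\,d\widetilde N-\int_{J_p}D_n\sigma(X)z\,dq\,d\nu.
\]
The first term has $r$-th moment at most $C(u\ell)^{r-\alpha}\delta=Cu^{r-\alpha}\ell^r\delta^\theta$. The second vanishes if $\alpha\le1$. Otherwise $r>1$, and its $L^r$ norm is at most $Cu^{1-\alpha}\ell\delta^\theta$. Hence, uniformly in $p$,
\[
\PP(F_n(p)>\ell,\ N(J_p)=0)\le(Cu^{r-\alpha}+o(1))\,\delta^\theta.
\]
Also $\E[N(J_p);N(J_p)\ge2]=O(\delta^{2\theta})$. Therefore
\begin{equation}\label{I'}
\E|I_n(\theta)-I_n'|\le Cu^{r-\alpha}+o(1),\qquad I_n':=\delta^{-\theta}\int_BN(J_p)\1_{\{F_n(p)>\ell\}}\,dp.
\end{equation}

If $\theta>1+\rho$, then $|D_nz|^\alpha\le C\delta^{-\rho-\epsilon}=o(\ell^\alpha)$ on $\mathcal G_n$. By (K3), the total mass of $Q_n$ tends to zero. So $\E I_n'\to0$, and \eqref{goal} follows on letting $u\downarrow0$.

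From now on $\theta<1+\rho$. On $\mathcal G_n$ we have $(\ell/|D_n|)^\alpha\le\delta^{1+\rho-\theta-\epsilon}\to0$. With \eqref{tight} and (K3), this gives, in $Q_n$-measure,
\begin{equation}\label{small}
z\to0,\qquad\text{and}\qquad|z|^r\Gamma(p,q)\to0\ \text{ if }\theta<1-\rho_-.
\end{equation}
For the second claim, note that $|z|^\alpha\Gamma^{\alpha/r}\le R^\alpha\delta^{1-\rho_--\theta-2\epsilon}$ on $\mathcal G_n\cap\{|D_nz|\le R\ell\}$.

\emph{Step 3: linearization around that jump.} Define a measure on the quadruples $(\omega,p,q,z)$ by
\[
\mathbf P_n(\cdot)=\delta^{-\theta}\,\E\int_Sdp\int_{J_p}\1_{\{(\omega,p,q,z)\in\,\cdot\,\}}\,N(dq,dz).
\]
By Mecke's formula, $(p,q,z)$ has distribution $Q_n$ under $\mathbf P_n$, and given this triple the noise is $N$ with an added atom at $(q,z)$. This atom does not change $X(q)$. So \eqref{tight} shows that
\[
w=D_n(p,q)\sigma(X(q))z/\ell
\]
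is tight under $\mathbf P_n$. We claim that
\begin{equation}\label{xiw}
\xi_n(p)/\ell-w\to0\quad\text{in }\mathbf P_n\text{-measure}.
\end{equation}

By Lemma \ref{add} and \eqref{weak}, given $(p,q,z)$, the probability that $|\xi_n(p)/\ell-w|>\eta$ is at most
\[
C_\eta\big(\delta^\theta+|z|^\alpha\ell^{-\alpha}\Theta_n(p,q)\big),\qquad\Theta_n(p,q)=\int|D_n(p,q')|^\alpha\Gamma(q',q)^{\alpha/r}dq'.
\]
By (K2), each section $\{q:(p,q)\in\mathcal G_n\}$ has measure at most $C\delta^{1+\rho-\epsilon}$. H\"older's inequality in $q$ and $[\Gamma]_1<\infty$ then give
\[
M_n\big(\mathcal G_n\cap\{\Theta_n>\eta|D_n|^\alpha\}\big)\le\frac1{\eta\delta}\iint_{\mathcal G_n}\Theta_n\,dp\,dq\le\frac C\eta\,\delta^{(1+\rho-\epsilon)(1-\alpha/r)}\to0.
\]
Thus $\Theta_n/|D_n|^\alpha\to0$ in $Q_n$-measure. Together with \eqref{tight}, this proves \eqref{xiw}.

If $\theta>1$, then $\ell\to\infty$, and (H$_\sigma$) gives $F_n(p)/\ell-\lambda w\to0$ in $\mathbf P_n$-measure. If $\theta<1-\rho_-$, then $\ell\to0$, and $X(p)$ is tight under $\mathbf P_n$ by Lemma \ref{add} and \eqref{small}. Continuity of $\sigma'$ gives $F_n(p)/\ell-\sigma'(X(p))w\to0$.

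Now partition $B$ into finitely many Borel sets $B^i$ of diameter at most $h$, and pick $p_i\in B^i$. The $q$-marginal of $Q_n$ has bounded density, so $\Gamma(p_i,q)$ is tight and $|z|^r\Gamma(p_i,q)\to0$. When $\theta<1-\rho_-$, the added atom therefore has a negligible effect on both $X(p)$ and $X(p_i)$. When $\theta>1$, the field $c$ is constant. Using Lemma \ref{lin}(ii), we obtain in both cases, for each $\eta\in(0,1)$,
\begin{equation}\label{freeze}
\lim_{h\downarrow0}\limsup_n\sum_i\mathbf P_n\big(p\in B^i,\ |F_n(p)/\ell-c(p_i)w|>\eta\big)=0.
\end{equation}

\emph{Step 4: summation over the jumps.} For deterministic $v\in\R$, let $T_n^i(v)=\int Y\,dN$, with the predictable integrand
\[
Y(q,z)=\delta^{-\theta}\int_{B^i}\1_{\{(q,z)\in J_p,\ vw>1\}}\,dp.
\]
Markov's inequality and the second bound in (K2) give $Y\le Cu^{-\alpha}|z|^\alpha$. Hence, by \eqref{small},
\[
\E\Big(\int Y\,d\widetilde N\Big)^2\le Cu^{-\alpha}\int|z|^\alpha\,dQ_n\to0.
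\]

Let $\pi_u$ be the projection of $\R$ onto $[-1/u,1/u]$, and let $e=\operatorname{sgn}D_n$. The two conditions in the definition of $Y$ together say that $e\,\pi_u(v\sigma(X(q)))\,z>\ell/|D_n|$. We apply \eqref{phi} on $\mathcal G_n$, \eqref{nu} off $\mathcal G_n$, and then \eqref{Mconv}. This shows that the compensator $\iint Y\,dq\,d\nu$ converges boundedly to
\[
T^i(v)=\int\1_{B^i}(p)\,\varphi\big(e\,\pi_u(v\sigma(X(q)))\big)\,dM.
\]
So $T_n^i(v)\to T^i(v)$ in $L^1(\Omega)$. Both functions are monotone on each half-line, and $T^i$ is bounded and continuous. Comparison on a finite grid yields
\[
\E\sup_{|v|\le R}|T^i_n(v)-T^i(v)|\to0\quad\text{for every }R.
\]
We may therefore substitute bounded random values for $v$.

\emph{Step 5: end of the proof.} If $|F_n(p)/\ell-c(p_i)w|\le\eta$, then
\[
\1_{\{c(p_i)w>1+\eta\}}\le\1_{\{F_n(p)>\ell\}}\le\1_{\{c(p_i)w>1-\eta\}}.
\]
Thus $I_n'$ lies between the two sums $\sum_iT_n^i(c(p_i)/(1\pm\eta))$, up to an error whose expectation is at most the sum in \eqref{freeze}. Let successively $n\to\infty$, $h\downarrow0$, $\eta\downarrow0$ and $u\downarrow0$. The field $c$ is bounded and uniformly continuous in probability, and $\nm{\sigma(X)}_r<\infty$. Hence both sums converge in $L^1(\Omega)$ to the right side of \eqref{goal}. With \eqref{I'}, this proves \eqref{goal}.
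\end{proof}

\subsection{Asymptotic behavior of the main noise term}

\begin{proposition}\label{noise}
For Borel sets $B^1,\dots,B^j\subset S$, the vector $(\int_{B^i}f_n\,dL)_{i\le j}$ converges stably in law to $(Z(B^i))_{i\le j}$.
\end{proposition}

\begin{proof}
We use the standard method of exponential martingales \cite{JS}. Let $\Psi(v)=\int(1-e^{\mathrm ivz}+\mathrm ivz)\,\nu(dz)$, and let $\Psi_0$ be the corresponding exponent of $L_\pm$. By (H$_L$) and \eqref{nu}, $|\Psi(v)|\le C|v|^\alpha$, and $\Psi(v)-\Psi_0(v)=o(|v|^\alpha)$ as $|v|\to\infty$.

Fix a real Borel function $\chi$ on $S$ with finitely many values, and put $\Lambda_n(t)=\int_{s\le t}\Psi(\chi f_n)\,dq$. We have
\[
\Psi_0(\chi f_n)=\Psi_0(\chi)(f_n)_+^\alpha+\Psi_0(-\chi)(f_n)_-^\alpha.
\]
By \eqref{xi}, bounded values of $f_n$ do not contribute in the limit. Proposition \ref{lln} therefore gives, in probability,
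\[
\Lambda_n(1)\to\Lambda:=\int\big(\Psi_0(\chi)A_++\Psi_0(-\chi)A_-\big)dq.
\]
Note that $e^{-\Lambda}=\E[e^{\mathrm i\int\chi\,dZ}\mid\mathcal F]$.

Let $W_n(t)=\exp(\mathrm i\int_{s\le t}\chi f_n\,dL+\Lambda_n(t))$, stopped when $\int_{s\le t}|f_n|^\alpha dq$ reaches $k$. It is a martingale, bounded uniformly in $n$. Before stopping, it is driven by $\widetilde N$ with integrand $W_n(s-)(e^{\mathrm i\chi f_nz}-1)$.

Take $Y=\exp(\mathrm i\int\zeta\,dN)$, where $\zeta(q,z)$ is real, deterministic and zero for $|z|\le\eta$. The bounded martingale $Y_t=\E[Y\mid\mathcal F_t]$ has integrand $Y_{s-}(e^{\mathrm i\zeta}-1)$. Computing the bracket of the two martingales gives
\[
|\E[YW_n(1)]-\E Y|\le C\,\nu(|z|>\eta)\int\E(1\wedge|f_n|)\,dq\to0.
\]
Such variables $Y$ span a dense subspace of $L^1(\mathcal F_1)$. So $\E[YW_n(1)]\to\E Y$ for every integrable $Y$.

Apply this to $Y=Y'e^{-\Lambda}\1_{\Omega_k}$, with $Y'$ bounded and $\Omega_k=\{\int(A_++A_-)\,dq<k\}$. By Proposition \ref{lln}, the probability that $\Omega_k$ occurs and $W_n$ is stopped tends to zero. Letting $k\to\infty$, we obtain $\E[Y'e^{\mathrm i\int\chi f_ndL}]\to\E[Y'e^{-\Lambda}]$, as required.
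\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s43}
Fix $k\ge1$. Let $\tau$ be the first time at which $\int_{s\le t}|\xi_n/a_n|^\alpha dq$ reaches $k$ or $N$ has an atom with $|zf_n(q)|^\alpha>k$. By \eqref{nu} and \eqref{xi}, $\PP(\tau\le1)\le C/k$.

\emph{Bounds before $\tau$.} For every kernel $K$ and $a\in(\alpha,r]$,
\begin{equation}\label{force}
\Big\langle\int Kf_n\,dL\Big\rangle_{a,\tau}\le C_k[K]_a.
\end{equation}
Indeed, on $\{t\le\tau\}$ the integral contains no atom with $|zf_n|^\alpha>k$. The compensated integral over $|zf_n|^\alpha\le k$ is bounded by \eqref{mom}, \eqref{nu} and \eqref{xi}. The remaining compensator vanishes if $\alpha\le1$. Otherwise it is at most $C_k\int_{s\le\tau}|K||f_n|^\alpha dq$ in absolute value. We then apply H\"older's inequality for the measure $\1_{\{s\le\tau\}}|f_n|^\alpha dq$, whose mass is at most $Ck$.

Next, $\nm{\mathcal R_n}_{r,\tau}\to0$. This is clear if $\alpha\le1$. If $\alpha>1$, the term with $D_n$ is negligible because $[D_n]_1\le C\delta_n^{1/\alpha}$. For the last term of $\mathcal R_n$, H\"older's inequality for the measure $\1_{\{s\le\tau\}}|\xi_n/a_n|\,dq$ gives the bound $C_k[G_n]_r\nm{\xi_n/a_n}_1\to0$. Lemma \ref{lin}(i), applied to \eqref{Un}, now yields
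\begin{equation}\label{Ubound}
\nm{U_n}_{r,\tau}\le C_k\quad\text{for large }n.
\end{equation}

\emph{Reduction to finitely many cells.} Partition $S$ into finitely many products of a time interval and a Borel set. Call $K$ \emph{simple} if it is constant on each pair of cells and vanishes unless the time interval of $q$ strictly precedes that of $p$. By (K1), $[G-K]_r$ can be made arbitrarily small with $K$ simple. To see this, first replace $p$ by a point of its cell with least time coordinate. Then approximate the finitely many resulting functions of $q$ by step functions, and refine the partition.

For such a $K$, let
\[
V_n=\int Kb'(X)V_n\,dq+\int K\sigma'(X)V_n\,dL+\int Kf_n\,dL,
\]
and define $V$ in the same way with $dZ$ in place of $f_n\,dL$. These equations are finite recursions. The values of $V_n$ are linear combinations of the integrals of $f_n\,dL$ over cells, with $\mathcal F$-measurable coefficients that do not depend on $n$. By Proposition \ref{noise}, $V_n\Rightarrow V$.

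Fix $a\in(\alpha,r)$. The difference $U_n-V_n$ satisfies the equation of Lemma \ref{lin}(i), with
\begin{multline*}
Y_0=\mathcal R_n+\int(G_n-K)\big(f_n\,dL+B_nU_n\,dq+\Sigma_nU_n\,dL\big)\\
+\int K(B_n-b'(X))U_n\,dq+\int K(\Sigma_n-\sigma'(X))U_n\,dL.
\end{multline*}
The fields $B_n-b'(X)$ and $\Sigma_n-\sigma'(X)$ are bounded. They tend to zero in probability, uniformly in $q$, by Lemma \ref{lin}(ii) and \eqref{xi}. Since $a<r$, \eqref{Ubound} and H\"older's inequality show that the last two terms vanish in the limit. By \eqref{force}, for $K$ close enough to $G$,
\[
\limsup_n\nm{U_n-V_n}_{a,\tau}\le C_k[G-K]_a.
\]
The same argument gives this bound for $U-V$. There one stops when $\int_{s\le t}(A_++A_-)\,dq$ reaches $k$ or $Z$ has a jump of modulus greater than $k^{1/\alpha}$.

Let $K\to G$ and then $k\to\infty$. This proves $U_n\Rightarrow U$. By \eqref{xi}, $(X^n-X)/a_n=U_n+\xi_n/a_n$ has the same limit.

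\emph{The limit is nonzero.} An integral $\int Y\,dL$ vanishes almost surely on $\{\int|Y|^\alpha dq=0\}$. Indeed, stop when $\int_{s\le t}|Y|^\alpha dq$ reaches $\eta$, apply \eqref{weak}, and let $\eta\downarrow0$. So on $\{U=0\text{ a.e.}\}$, equation \eqref{U} forces $\int G\,dZ=0$ almost everywhere. Given $\mathcal F$, however, $(\int G\,dZ)(p)$ has a stable law without atoms whenever $\int|G(p,q)|^\alpha(A_++A_-)(q)\,dq>0$. Fubini's theorem completes the proof.\qed

\subsection{Proof of Theorem \ref{heat}(b)}
We use two noises with the same observed increments, a familiar device for lower bounds (see \cite{MY}). Let $T$ exchange, by translation, the two halves of each unit lattice cube of $\R^d$ in the first coordinate. Put $T_n(t,x)=(t,T(nx)/n)$. This is a measure preserving involution that fixes time and preserves every cell $C_{k,i}$.

Let $L'$ be the image of $L$ under $T_n$, and let $X'$ be the solution driven by $L'$. The two noises have the same law and the same cell increments. Hence $(\widehat X^n,X')$ and $(\widehat X^n,X)$ have the same law, and for $v>0$,
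\begin{equation}\label{couple}
\PP(\|X'-X\|_{L^1}>2v)\le2\,\PP(\|\widehat X^n-X\|_{L^1}>v).
\end{equation}

The field $X'\circ T_n$ solves \eqref{Xn} with $g_n=g\circ T_n$ and $G_n(p,q)=G(T_np,T_nq)$. Appendix \ref{aB} verifies (K1)--(K3) for this kernel, with $\delta_n=n^{-\alpha H}$ and a nonzero measure $M$ on the diagonal. By Theorem \ref{main} and the argument of Remark \ref{sharp}, $\|X'\circ T_n-X\|_{L^1}/a_n$ converges in law to an almost surely positive variable.

Appendix \ref{aB} also gives $[G(T_n\cdot,\cdot)-G]_\alpha\le Cn^{-\alpha H}$. Here $\alpha>1$, so under (A), \eqref{weak} and H\"older's inequality yield $\E\|X'\circ T_n-X'\|_{L^1}\le Cn^{-H}=o(a_n)$. Thus $\|X'-X\|_{L^1}/a_n$ has the same positive limit, and this statement extends to unbounded jumps by localization. Now apply \eqref{couple}.\qed

\subsection{Conclusion}
Theorem \ref{main} reduces the error analysis of a scheme to the computation of three deterministic objects, $\delta_n$, $M$ and $\rho$. It does not cover skewed noise or a drift when $\alpha\le1$. In that case other rates already occur for differential equations \cite{J}. The regime $H\ge1$ for nonconstant kernels and unbounded spatial domains are also left open.

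\appendix
\section{Proof of Lemmas \ref{lin} and \ref{add}}\label{aA}

\subsection{Proof of Lemma \ref{lin}}
On $\{t\le\tau\}$ the integrands may be multiplied by $\1_{\{s\le\tau\}}$. By \eqref{mom}, the function $v(p)=\E[|Y(p)|^a\1_{\{t\le\tau\}}]$ satisfies
\[
v(p)\le C\nm{Y_0}_{a,\tau}+C\int|K(p,q)|^av(q)\,dq.
\]
The family $\{G(p,\cdot)\}$ is compact in $L^r(S)$. So $C\sup_p\int|K|^ae^{-\gamma(t-s)}dq\le1/2$ for $\gamma$ large and $\epsilon_0$ small. Taking the supremum of $e^{-\gamma t}v(p)$ proves (i).

The same estimate makes the Picard map a contraction, which gives existence and uniqueness. Continuity follows from \eqref{mom} and (K1). Finally, apply (i) to $X^n-X$, with $K=G_n$ and $Y_0=g_n-g+\int D_nb(X)\,dq+\int D_n\sigma(X)\,dL$.\qed

\subsection{Proof of Lemma \ref{add}}
For a predictable $Y$, the identity
\[
\Big(\int Y\,dL\Big)^+=Y(q)z+\int Y^+dL
\]
holds pathwise when the noise is restricted to jumps larger than some $\eta<|z|$ and $Y$ is bounded. By Mecke's formula, adding an atom with an absolutely continuous distribution produces a law that is absolutely continuous with respect to that of $N$. It therefore preserves convergence in probability. Removing the truncations extends the identity, for almost every $(q,z)$, whenever $Y$ and $Y^+$ belong to $L^r(\Omega\times S)$.

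Let $X_j$ be the Picard iterates started from $g$, and put $v_j(p)=\E|X_j^+(p)-X_j(p)|^r$. The quantities $\nm{X_j}_r$ are bounded, and $v_0=0$. The identity and \eqref{mom} give, inductively,
\[
v_{j+1}(p)\le C|z|^r\Gamma(p,q)+C\int\Gamma(p,q')v_j(q')\,dq'.
\]
Choose $\gamma$ with $C\varpi(\gamma)\le1/2$. By (K1), $v_j(p)\le2C|z|^re^{\gamma(t-s)}\Gamma(p,q)$ for all $j$. Fatou's lemma along a subsequence proves the first assertion.

The integral $\int|K(p,q')|^r\Gamma(q',q)\,dq'$ is finite for almost every $q$, since its integral in $q$ is at most $[K]_r[\Gamma]_1$. So the identity applies to $Y=K(p,\cdot)\sigma(X)$, which is the second assertion.\qed

\section{Verification of the hypotheses on the kernels}\label{aB}
In all examples, continuity of $p\mapsto G(p,\cdot)$ follows from continuity of translations in $L^r$. We also use that, for $a>-1$,
\begin{equation}\label{beta}
\sup_{0<t\le1}t^{-a}\int_0^t(t-s)^as^ae^{-\gamma(t-s)}ds=\sup_{0<t\le1}t^{a+1}\int_0^1v^a(1-v)^ae^{-\gamma tv}dv\to0
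\end{equation}
as $\gamma\to\infty$.

\subsection{A scaling argument}\label{scal}
Let $\Pi_n$ be the dilation $t\mapsto nt$ in the Volterra case, and $(t,x)\mapsto(n^2t,nx)$ in the heat case. Let $j_n$ be its Jacobian. In the heat case, lift $y$ so that $x-y\in[-\frac12,\frac12]^d$. Suppose that, uniformly,
\begin{equation}\label{sc}
D_n(p,q)=m_n\Delta(\Pi_np,\Pi_nq)+o(\delta_n^{1/\alpha}),\qquad\delta_n=m_n^\alpha/j_n.
\end{equation}
Suppose also that $\Delta$ is invariant under simultaneous integer translations, and that the integrals of $|\Delta|^\alpha+|\Delta|^r$ in either variable are bounded.

Then the integral bounds in (K2) hold, and $[D_n]_r\le Cm_n^r/j_n+o(1)$. The error term in \eqref{sc} changes $M_n$ by $o(1)$ in total variation. For $p$ in any one of the $j_n$ cells, the rescaled main term gives a restriction of the same finite measure $|\Delta|^\alpha dp\,dq$, with weight $1/j_n$. The restriction loses a negligible part of the mass, except for a vanishing proportion of cells near $t=0$. Consequently,
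\[
M_p\text{ is carried by }\{q=p\},\qquad\int\varphi(ev)\,M_p(dq,de)=\Phi(v),
\]
with $\Phi$ defined from $\Delta$ as in Section \ref{s3}. Moreover, outside a set of arbitrarily small $M_n$-mass, both $|D_n|/m_n$ and the rescaled time lag stay in a compact subset of $(0,\infty)$.

\subsection{The Volterra kernel}
Put $\kappa=H-1/\alpha$, and choose $r\in(\alpha,2]$ with $r\kappa>-1$. Take $\Gamma=G^r$. The convolution bound in (K1) is \eqref{beta}.

Relation \eqref{sc} holds without error term, with $m_n=n^{-\kappa}$ and $j_n=n$. We have $|\Delta(t,s)|\le C(1+(t-s)^\kappa)$ for $0<t-s\le3$, and $|\Delta(t,s)|\le C|\kappa|(t-s)^{\kappa-1}$ for $t-s>3$. The required integrability follows because $H<1$ or $\kappa=0$.

Thus $\delta_n=n^{-\alpha H}$ and $[D_n]_r\le Cn^{-r\kappa-1}\to0$. In $M_n$-measure, both $|D_n|^\alpha$ and $\Gamma^{\alpha/r}$ have order $n^{1-\alpha H}$. This is (K3) with $\rho=1/(\alpha H)-1$.

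\subsection{The heat kernel}
Since $0<H<1$, we have $1<\alpha<1+2/d$. Choose $r\in(\alpha,2]$ with $r<1+2/d$, and take $\Gamma=C(t-s)^{-d(r-1)/2}G\ge G^r$. The semigroup property reduces the convolution bound in (K1) to \eqref{beta}. Since $X_0\in\mathcal C^3$, Taylor's formula at each of the $n^2$ steps gives $\sup|g_n-g|\le C/n$. The same bound is clear for $g\circ T_n$.

The kernel error of the scheme is $n^d$ times the rescaled periodization of $\Delta$. The same is true of $G(T_np,T_nq)-G(p,q)$ and $G(T_np,q)-G(p,q)$, with $\Delta$ replaced by
\[
\mathsf h_{t-s}(Tx-Ty)-\mathsf h_{t-s}(x-y)\qquad\text{and}\qquad\mathsf h_{t-s}(Tx-y)-\mathsf h_{t-s}(x-y).
\]
None of these three functions vanishes almost everywhere.

For an aperiodic, centered walk with bounded steps, the nonuniform local limit theorem \cite[Theorem 22.1]{BR} gives
\[
|P_m(i)-\mathsf h_m(i)|\le C(\sqrt m+|i|)^{-d-1},\qquad m\ge1,\ i\in\Z^d.
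\]
With the mean value theorem, this bounds all three functions by $C(\sqrt{t-s}+|x-y|)^{-d-1}$ once $\sqrt{t-s}+|x-y|$ exceeds a constant. The $\alpha$-th and $r$-th powers of this bound are integrable there, because $H<1$ means $\alpha(d+1)>d+2$. In the remaining bounded region, integrability follows from $r<1+2/d$ and the fact that $T$ preserves measure.

The same bound shows that the nonzero periods contribute $O(1/n)=o(n^{-H})$. So \eqref{sc} holds with $m_n=n^d$, $j_n=n^{d+2}$ and $\delta_n=n^{-\alpha H}$, and $m_n^r/j_n\to0$. Finally, $\Gamma^{\alpha/r}\le C(t-s)^{-d\alpha/2}$. By Section \ref{scal}, this is $O(n^{d\alpha})$ in $M_n$-measure, while $|D_n|^\alpha$ has order $n^{d\alpha}$. Hence (K3) holds with $\rho=d/H$.

\subsection{The wave kernel}
Take $r=2$ and $\Gamma=\1_{\{s<t\}}$. Write $\{\cdot\}$ for the fractional part. For fixed $p$ and $s<t$, the function $D_n$ is supported on two intervals adjacent to $y=x\pm(t-s)$. Each has length $|\{ns\}-\{nt\}|/n$, and on them $D_n=\frac12\operatorname{sgn}(\{ns\}-\{nt\})$.

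This gives (K1), the integral bounds of (K2) with $\delta_n=1/n$, and (K3) with $\rho=0$. Our assumption on $g$ gives $\sup|g_n-g|=o(a_n)$. The pair $(\{nt\},\{ns\})$ equidistributes in $[0,1]^2$, and $\int_0^1\int_0^1(u-v)_+\,du\,dv=1/6$. Therefore, for each sign $e$, the measure $M_p$ puts density $2^{-\alpha}/6$, with respect to $ds$, on each of the two backward characteristics from $p$. Since $\varphi(v)+\varphi(-v)=(c_++c_-)|v|^\alpha$, formula \eqref{A} becomes that of Theorem \ref{wave}.

\end{document}
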